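\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{fullpage}

\newcommand{\kk}{\mathbb{K}}
\renewcommand{\diamond}{\diamondsuit}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Poisson law for homology of random flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman proved that for $d \geq 2$ and $c < 1/(2^{2d+1}d)$ the random flag complex $X(n, cn^{-1/d})$ is almost $d$-collapsible with high probability, and that its $d$th Betti number is asymptotically Poisson. We give a short proof of both statements, valid for every $c < 1$. In place of an enumeration of strongly connected complexes, it uses a union bound over graphs built from a fixed number of coned paths.
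\end{abstract}

\section{Introduction}
Cycles enter the random graph $G(n,p)$ gradually at first. In terms of the Betti number $\beta_1$, the classical statement is the following.

\begin{theorem}[Erd\H{o}s--R\'{e}nyi \cite{ER}]\label{thm:ER}
Let $G \sim G(n, c/n)$ with $c>0$ fixed. If $c<1$ then $\beta_1(G)$ converges in distribution to a Poisson variable with mean $\sum_{k \geq 3} c^k/(2k)$. If $c>1$ then $\beta_1(G) > 0$ with high probability.
\end{theorem}

The \emph{flag complex} of a graph has the cliques of the graph as its faces. Kahle \cite{KahleClique} introduced the flag complex $X(n,p)$ of $G(n,p)$ as a model of a random space, and located the appearance of homology in degree $d$ near $p = n^{-1/d}$. With high probability this homology vanishes if $p = n^{-\alpha}$ with $\alpha > 1/d$ \cite{KahleClique}, and is nonzero if $p = cn^{-1/d}$ with $c > (d+1)^{1/d}$ \cite{KahleSharp}.

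The counterpart of the first half of Theorem~\ref{thm:ER} is due to Newman \cite[Theorem~1.2]{Newman}, who proved the next theorem for $c < 1/(2^{2d+1}d)$. Our purpose is to give a simpler proof. The larger range of $c$ comes with no additional work.

\begin{theorem}\label{thm:main}
Fix $d \geq 2$, a constant $0<c<1$ and a field $\kk$, and let $X \sim X(n, cn^{-1/d})$. Then $\beta_d(X;\kk)$ converges in distribution to a Poisson variable with mean
\[\frac{c^{2d(d+1)}}{2^{d+1}(d+1)!}.\]
\end{theorem}

As in \cite{Newman}, the homology is carried by boundaries of cross-polytopes, and the theorem follows from a stronger statement about collapsibility. We prove that statement too, as Theorem~\ref{thm:collapse}. Its case $d=2$ has the following consequence, obtained in \cite{Newman} for $c<1/64$ after earlier work of Costa, Farber, and Horak \cite{CFH}.

\begin{corollary}\label{cor:free}
If $c<1$ is fixed and $p \leq c/\sqrt{n}$, then with high probability every component of $X \sim X(n,p)$ has free fundamental group.
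\end{corollary}

Apart from elementary topology, the only result we use without proof is the classical Poisson law for the number of copies of a fixed graph in $G(n,p)$.

\section{Background}\label{sec:background}
The analogous questions are well understood for the Linial--Meshulam complex $Y_d(n,p)$, in which $d$-faces are added independently to a complete $(d-1)$-skeleton. If boundaries of $(d+1)$-simplices are disregarded, $d$-collapsibility is lost at $p = \gamma_d/n$ \cite{ALLM, AL2} and real homology appears in degree $d$ at $p = c_d/n$ \cite{AL, LP}, for explicit constants $\gamma_d < c_d$. In a flag complex the $d$-faces are dependent, and there are faces of higher dimension to be collapsed as well. Malen \cite{Malen} proved that $X(n,n^{-\alpha})$ is $d$-collapsible with high probability when $\alpha>1/d$, and Kogan \cite{Kogan} has results of the same kind for the multiparameter models.

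We fix some terminology. Complexes are finite and contain the empty face, which has dimension $-1$. The \emph{link} of a face $\sigma$ of $X$ is $\lk_X(\sigma) = \{\tau \setminus \sigma : \sigma \subseteq \tau \in X\}$, and $X-x$ consists of the faces that avoid the vertex $x$. If $X$ is flag then so are $X-x$ and $\lk_X(x)$, and the latter is the subcomplex induced on the neighbors of $x$. A graph $H$ has $v(H)$ vertices and $e(H)$ edges.

If $\tau$ is the only face properly containing $\sigma$, then $\sigma$ is \emph{free}, and the \emph{elementary collapse} $(\sigma,\tau)$ removes both faces. It preserves the homotopy type when $\sigma \neq \emptyset$. We call it a \emph{$k$-step} if $\dim \tau \geq k$. Whether a $k$-step is legal depends only on which faces of dimension at least $k$ are present. A complex is \emph{$k$-collapsible} if some sequence of $k$-steps removes all of its faces of dimension at least $k$. We allow $\sigma = \emptyset$ only so that a point is $0$-collapsible.

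For $k \geq 0$ let $\diamond_k$ be the flag complex of the graph obtained from $K_{2k+2}$ by deleting a perfect matching. It is a $k$-sphere, the boundary of the $(k+1)$-dimensional cross-polytope. The other end of the deleted edge at a vertex is its \emph{antipode}. Following \cite{Newman}, a complex is \emph{almost $d$-collapsible} if it collapses to a complex of dimension at most $d$ whose $d$-faces generate a face-disjoint union of copies of $\diamond_d$. The next theorem contains \cite[Theorem~2.1]{Newman}.

\begin{theorem}\label{thm:collapse}
Fix $d \geq 2$ and $0<c<1$, and let $X \sim X(n,p)$ with $p \leq cn^{-1/d}$. With probability $1-O(n^{-1/d})$, the copies of $\diamond_d$ in $X$ are vertex-disjoint, and $X$ collapses to a complex of dimension at most $d$ whose $d$-faces are exactly the $d$-faces of these copies. In particular $X$ is almost $d$-collapsible with high probability.
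\end{theorem}

To count the copies we use the following theorem. A graph $H$ is \emph{strictly balanced} if $e(F)/v(F) < e(H)/v(H)$ for every proper subgraph $F$ with at least one vertex.

\begin{theorem}[Bollob\'{a}s \cite{Bollobas}]\label{thm:bollobas}
Let $H$ be a fixed strictly balanced graph with at least one edge, and fix $c>0$. The number of copies of $H$ in $G(n, cn^{-v(H)/e(H)})$ converges in distribution to a Poisson variable with mean $c^{e(H)}/|\Aut(H)|$.
\end{theorem}

The graph of $\diamond_d$ has $2d+2$ vertices, $2d(d+1)$ edges and $2^{d+1}(d+1)!$ automorphisms. It is connected and $2d$-regular, so each nonempty proper subgraph $F$ has a vertex of degree less than $2d$ and satisfies $e(F) < d\,v(F)$. Thus it is strictly balanced.

\section{Overview of the proof}\label{sec:overview}
From now on $d \geq 2$ is fixed. A $d$-dimensional complex is \emph{pure} if all its maximal faces have dimension $d$. It is \emph{strongly connected} if any two $d$-faces are joined by a chain of $d$-faces in which consecutive members share a $(d-1)$-face.

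\begin{definition}
A \emph{core} of a complex $X$ is a pure, strongly connected, $d$-dimensional subcomplex $Z$ such that every $(d-1)$-face of $Z$ lies in at least two $d$-faces of $Z$. The core is \emph{dense} if its vertex set $V(Z)$ spans more than $d\,|V(Z)|$ edges of $X$.
\end{definition}

The proof rests on one deterministic lemma and one probabilistic lemma, proved in Sections~\ref{sec:collapse} and~\ref{sec:ears} respectively.

\begin{lemma}\label{lem:collapse}
If $X$ is a flag complex with no dense core, then there is a sequence of $d$-steps after which every remaining face of dimension at least $d$ belongs to a copy of $\diamond_d$ in $X$.
\end{lemma}

\begin{lemma}\label{lem:ears}
If $0<c<1$ is fixed and $p \leq cn^{-1/d}$, then $X \sim X(n,p)$ has a dense core with probability $O(n^{-1/d})$.
\end{lemma}

For comparison, the proof in \cite{Newman} has four stages. It bounds the degrees of faces by concentration inequalities. It then enumerates the strongly connected complexes that obey these bounds, to show that strongly connected components have size $O(\log n)$. A further union bound shows that graphs of this size in $G(n,p)$ have density below $d + 1/(4d+4)$. Finally it collapses the components. These need not be flag, so the last stage is carried out in a larger class of complexes, defined by a condition on links and by higher flag closures.

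We never bound the size of a component. The new observation is that inside a core one can follow a path in the link of a $(d-2)$-face until it closes up, and that each such path raises $e - dv$ by one. So a dense core is witnessed by a fixed number of paths, and there are only polynomially many witnesses of each order. The resulting density bound is exactly $d$. In the collapsing argument this leaves only $2d$-regular graphs to examine, and we run the induction on flag complexes alone.

A proof through small components could not reach all $c<1$. Strong connectivity in $X(n,p)$ is clique percolation, and Bollob\'{a}s and Riordan \cite{BR} proved that a giant component appears already at $c = d^{-1/d}$; see also \cite{DK}.

We first deduce the two theorems from the lemmas. These deductions are close to those in \cite{Newman}.

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
A fixed graph with $r$ vertices and more than $dr$ edges occurs in $G(n,p)$ with probability at most $n^rp^{dr+1} \leq p$. So with probability $1-O(n^{-1/d})$ the complex $X$ contains no such graph with $r \leq 4d+4$ and, by Lemma~\ref{lem:ears}, no dense core. Assume that this is the case.

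If two distinct copies of $\diamond_d$ shared a vertex, the intersection of their graphs would have $e < dv$ by strict balance, so the union would have $e>dv$. Hence the copies are vertex-disjoint. Also each $d$-face of a copy is maximal in $X$. Indeed, a further vertex adjacent to all of that face would add an edge to the copy if it lay inside the copy, and would add one vertex and $d+1$ edges otherwise. In both cases we would get $e>dv$.

Now perform the $d$-steps given by Lemma~\ref{lem:collapse}. It remains to check that they leave each copy intact. The first step $(\sigma,\tau)$ to remove a face of a copy would have $\sigma$ in that copy. But then $\sigma$ is either a maximal $d$-face or a $(d-1)$-face lying in two $d$-faces of the copy, so it is not free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:collapse}, with high probability $H_d(X;\kk)$ is isomorphic to the space of $d$-cycles of a disjoint union of $d$-spheres, one for each copy of $\diamond_d$ in $X$. Then $\beta_d(X;\kk)$ equals the number of copies of the graph of $\diamond_d$ in $G(n,cn^{-1/d})$, and Theorem~\ref{thm:bollobas} gives the stated limit.
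\end{proof}

\section{Collapsibility in the absence of dense cores}\label{sec:collapse}
Here we prove Lemma~\ref{lem:collapse}. Several of the ingredients are known. Collapsing around a vertex, and treating strongly connected pieces one at a time, come from Malen \cite{Malen}; restricting a collapsing sequence to such a piece also appears in \cite{Kogan}. Lemma~\ref{lem:small} is a standard fact, and the identification of $\diamond_d$ in Case~1 below follows an argument in \cite[Section~4]{Newman}. We include all the proofs.

Let $k \geq 1$, and suppose that $\lk_X(x)$ is $(k-1)$-collapsible. Adding $x$ to both faces of each step gives a sequence of $k$-steps in $X$, which we call \emph{collapsing around $x$}. Afterwards the faces of dimension at least $k$ are exactly those of $X-x$, so we may continue with any sequence of $k$-steps of $X-x$.

\begin{lemma}\label{lem:small}
For $k \geq 0$, a flag complex $L$ on at most $2k+2$ vertices is $k$-collapsible or isomorphic to $\diamond_k$.
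\end{lemma}
\begin{proof}
We use induction on the number of vertices, for all $k$ at once. The case of no vertices is trivial. If some vertex $x$ is adjacent to all the others, use the steps $(\sigma, \sigma \cup \{x\})$ with $\sigma \in L-x$ and $\dim\sigma \geq k-1$, in order of decreasing dimension. Otherwise all degrees are at most $2k$. If they all equal $2k$, then $L$ has $2k+2$ vertices and its non-edges form a perfect matching, so $L \cong \diamond_k$. In the remaining case some vertex $x$ has degree at most $2k-1$, so $k \geq 1$. By induction $\lk_L(x)$ is $(k-1)$-collapsible and $L-x$ is $k$-collapsible, since they have too few vertices to be $\diamond_{k-1}$ and $\diamond_k$. Collapse around $x$, and then collapse $L-x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:collapse}]
Call a sequence of $d$-steps as in the statement \emph{good}. For each vertex $x$, the complex $X-x$ is flag and has no dense core. By induction on the number of vertices, we may assume that each $X-x$ has a good sequence.

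\medskip
\noindent\emph{Case 1: some core contains every vertex of $X$.} Then the graph of $X$ is connected and has average degree at most $2d$. If some $\lk_X(x)$ is $(d-1)$-collapsible, collapse around $x$ and follow a good sequence for $X-x$. Otherwise Lemma~\ref{lem:small} shows that all degrees are at least $2d$. They are therefore all equal to $2d$, and by the same lemma every vertex link is a copy of $\diamond_{d-1}$. We show that $X \cong \diamond_d$, so that the empty sequence is good.

Fix a vertex $x$. For each neighbor $u$ of $x$, let $u^*$ be the antipode of $x$ in $\lk_X(u)$. This is the only neighbor of $u$ that is neither equal nor adjacent to $x$. If $u$ and $w$ are adjacent neighbors of $x$, then $w$ is a vertex of $\lk_X(u)$ other than $x$ and $u^*$. So $w$ is adjacent to $u^*$, which gives $w^* = u^*$. Since $\lk_X(x) \cong \diamond_{d-1}$ is connected, $u^*$ is the same vertex for all $u$. This vertex, $x$ and $\lk_X(x)$ together span a copy of $\diamond_d$. The copy is all of $X$, because the graph of $X$ is connected and $2d$-regular.

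\medskip
\noindent\emph{Case 2: no core contains every vertex of $X$.} Perform steps $(\sigma,\tau)$ with $\dim\tau = d$ for as long as possible, and call the result $Y$. Then $Y$ still has every face of $X$ of dimension greater than $d$. Moreover no $(d-1)$-face of $Y$ lies in exactly one $d$-face of $Y$. Such a face would lie in no $(d+1)$-face, since that would supply two $d$-faces, and so it would be free.

Partition the faces of $Y$ of dimension at least $d-1$ into \emph{blocks}, the classes of the equivalence relation generated by inclusion. A $d$-step changes only one block, and its legality depends only on that block. So it suffices to treat separately each block $B$ that contains a $d$-face. Because the $d$-skeleton of a simplex is strongly connected, the $d$-faces in $B$ generate a strongly connected complex, which is a core by the previous paragraph. This core has the same vertices as $B$. Hence $B \subseteq X-x$ for some vertex $x$.

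Take a good sequence for $X-x$, and keep only the steps $(\sigma,\tau)$ with $\tau \in B$. Every step that removes a face of $B$ of dimension at least $d$ is kept: if that face is $\sigma$, then $\dim\tau>d$, so $\tau \in Y$ and hence $\tau \in B$.

It follows that the kept steps can be performed in $Y$. Indeed, let $(\sigma,\tau)$ be kept, and let $\eta \neq \tau$ be a face of $Y$ properly containing $\sigma$. Then $\eta$ lies in $B \subseteq X-x$ and has dimension at least $d$. So an earlier step of the good sequence removes $\eta$, and that step is kept. Finally, a face of $B$ of dimension at least $d$ that survives the kept steps also survives the good sequence, and so it belongs to a copy of $\diamond_d$.
\end{proof}

\section{Enumeration of ears}\label{sec:ears}
We turn to Lemma~\ref{lem:ears}. The model for the argument is the standard proof that a subcritical random graph has no component with two cycles, in which one counts paths with two extra edges \cite[Chapter~5]{JLR}. Our paths are coned versions of the ears in Whitney's ear decomposition of a graph \cite{Whitney}.

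\begin{definition}
To \emph{add an ear} to a graph $H$, choose a set $\tau$ of $d-1$ vertices of $H$, a further vertex $x_0$ of $H$, and an integer $\ell \geq 0$. Add new vertices $x_1, \dots, x_\ell$, joining each $x_i$ to $x_{i-1}$ and to every vertex of $\tau$. Then add one more edge, between any two nonadjacent vertices of the resulting graph.
\end{definition}

An ear adds $\ell$ vertices and $d\ell+1$ edges, so it raises $e(H) - d\,v(H)$ by exactly one. For $K_{d+1}$ this quantity is $-\binom{d+1}{2}$. Put $m = \binom{d+1}{2}+1$, and call a graph a \emph{witness} if it is obtained from $K_{d+1}$ by adding $m$ ears in succession. A witness with $r$ vertices has $dr+1$ edges.

\begin{proof}[Proof of Lemma \ref{lem:ears}]
Number the vertices of an $r$-vertex witness in order of creation. Each ear is determined by $\ell$, $\tau$, $x_0$ and the two ends of its last edge, for which there are at most $r^{d+3}$ choices in all. So there are at most $r^{(d+3)m}$ witnesses with $r$ vertices, up to isomorphism. The probability that the graph of $X$ contains a witness is therefore at most
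\begin{equation}\label{eq:sum}
\sum_{r \geq 1} r^{(d+3)m}\, n^r p^{dr+1} \;\leq\; p \sum_{r \geq 1} r^{(d+3)m} c^{dr} \;=\; O(n^{-1/d}),
\end{equation}
since $c<1$.

It remains to find a witness in $X$, given a dense core $Z$. We start with the graph of a $d$-face $\rho$ of $Z$ and add ears, always using vertices of $Z$ and edges of $X$. Suppose that the current graph $H$ was built with fewer than $m$ ears, so that $e(H) \leq d\,v(H)$. We show that another ear can be added.

If $V(H) = V(Z)$ then, as $Z$ is dense, some edge of $X$ on this vertex set is missing from $H$. This edge is an ear with $\ell = 0$.

Otherwise, use strong connectivity to walk from $\rho$ to a $d$-face of $Z$ that is not contained in $V(H)$. The first such face on the walk has exactly one vertex $x_1$ outside $V(H)$. Write this face as $\tau \cup \{x_0,x_1\}$ with $|\tau| = d-1$. Since $Z$ is a core, $\lk_Z(\tau)$ is a graph of minimum degree at least two. In this graph, extend the edge $x_0x_1$ to a longest path $x_0x_1\cdots x_\ell$ with $x_1,\dots,x_\ell \notin V(H)$. The vertex $x_\ell$ has a neighbor $y \neq x_{\ell-1}$ in $\lk_Z(\tau)$, and by maximality $y$ lies in $V(H)$ or on the path. As $y \notin \tau \cup \{x_{\ell-1}\}$, the path, the edges from $x_1,\dots,x_\ell$ to $\tau$, and the edge $x_\ell y$ form an ear.
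\end{proof}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:collapse} are now complete.

\section{Freeness of the fundamental group}
The corollary follows from Theorem~\ref{thm:collapse} by the argument of \cite[Lemma~6.1]{Newman}.

\begin{proof}[Proof of Corollary \ref{cor:free}]
With high probability $X$ collapses to a complex of dimension at most two whose triangles form vertex-disjoint octahedra. Delete the interior of one triangle from each octahedron. The boundary of that triangle still bounds the complementary disk, so no fundamental group changes. The triangles of these disks can now be collapsed away, leaving a graph.
\end{proof}

\section{Concluding remarks}
The conclusion of Theorem~\ref{thm:main} fails for $c > (d+1)^{1/d}$, by the result of \cite{KahleSharp} quoted in the introduction. So the best constant in that theorem lies between $1$ and $(d+1)^{1/d} = 1 + O((\log d)/d)$. In particular $1$ is the largest constant that works for all $d$ at once.

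For fixed $d$, Newman \cite{Newman} conjectures that almost $d$-collapsibility persists up to $c = \gamma_d^{1/d}$, and that copies of $\diamond_d$ generate the real homology in degree $d$ up to $c = c_d^{1/d}$. For $d=2$ these values are about $1.567$ and $1.660$. Our argument does not reach them. The graph of the link of a $(d-2)$-face is a random graph of mean degree about $c^d$, so it becomes critical at $c=1$, which is where the series in \eqref{eq:sum} stops converging.

\end{document}
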